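\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\def\ep{{\varepsilon}}
\def\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}

\title{Delay and advance of Fisher-KPP fronts: a short proof with fixed walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Let $u$ solve the Fisher-KPP equation with a front-like initial datum whose tail is comparable to $x^ke^{-x}$. It is known that $u$ approaches the minimal traveling wave, located at $2t+\frac{k-1}{2}\ln t+\mathcal O(1)$ if $k>-2$, and at $2t-\frac32\ln t+\ln\ln t+\mathcal O(1)$ if $k=-2$. We give a short and self-contained proof, which also determines the position up to $o(1)$. Once a final time is fixed, the solution is trapped between two explicit solutions of the heat equation, with Dirichlet conditions at points that are at rest in the frame of speed $2$. A comparison on a rectangle then yields the position and the profile together. Delay and advance are treated by the same argument.
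\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this note is the position, for large times, of the solution $u=u(t,x)$ of the Fisher-KPP equation
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}u+u(1-u),\quad t>0,\; x\in\R,
\end{equation}
when the initial datum $u_0$ is {\it front-like} and its right tail is of order $x^ke^{-x}$, with $k\geq-2$. We reprove the main results of Alfaro, Giletti and Xiao~\cite{AGX} on this problem, using only the comparison principle, the heat kernel of a half-line, and the tail of the minimal traveling wave.

\medskip

For step initial data, convergence in shape to the wave of speed $2$ goes back to~\cite{KPP}; wider classes of data were considered in \cite{Uch}, \cite{Lau}. Bramson \cite{Bra78,Bra83} proved by probabilistic methods that steep data produce a front at $2t-\frac32\ln t+\mathcal O(1)$. His memoir~\cite{Bra83} also covers the tails $x^ke^{-x}$, with precision $o(1)$, by means of the Feynman-Kac formula and estimates on Brownian paths. We refer to \cite{EvS} for formal expansions, and to \cite{BBHR}, \cite{BPT} for linear models with a moving or a free boundary.

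On the PDE side, Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} obtained the $\frac32\ln t$ delay for localized data by comparison with linear Dirichlet problems. Convergence to a single wave was then proved in~\cite{NRR}, through a spectral analysis in self-similar variables. The tails $x^ke^{-x}$ have been treated by PDE methods in~\cite{AGX} and by Zhang~\cite{Zha}. In~\cite{AGX}, sub- and super-solutions are built from Kummer functions and completed in different ways for $k\leq1$ and $k>1$. Another construction handles $k=-2$, and the profile is identified through a Liouville-type theorem from \cite{BH}, \cite{HNRR}. In~\cite{Zha}, where more general reaction terms and tails are allowed, the barriers are compact perturbations of a linear solution, which is estimated within and beyond the diffusive scale. Precision $o(1)$ is reached there when the tail is an exact multiple of $x^ke^{-x}$.

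\medskip

We work under the hypothesis of~\cite{AGX}.

\begin{assumption}[Initial condition]\label{ass}
The datum $u_0$ is uniformly continuous on $\R$, with $0<u_0\leq1$ and $\liminf_{x\to-\infty}u_0(x)>0$. For some $k\geq-2$ and $0<a\leq A$,
\begin{equation}\label{tail}
ax^ke^{-x}\leq u_0(x)\leq Ax^ke^{-x},\quad\forall x>1.
\end{equation}
\end{assumption}

From now on, $u$ is the corresponding solution of \eqref{eq}, and $0<u\leq1$. We use the classical fact, see \cite{KPP}, \cite{AW}, \cite{Bra83}, that the problem
\[
U''+2U'+U(1-U)=0\ \text{ on }\R,\qquad U(-\infty)=1,\quad U(+\infty)=0,\quad U'<0,
\]
has a solution, unique up to translation, and that $z^{-1}e^zU(z)$ has a finite positive limit at $+\infty$. We select the translate for which
\begin{equation}\label{U-tail}
U(z)\sim ze^{-z}\quad\text{as }z\to+\infty.
\end{equation}
Another choice would only change the constant $C$ in the next two statements, which are the main results of~\cite{AGX}.

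\begin{theorem}[Delay and advance, $k>-2$]\label{th:main}
Suppose that Assumption~\ref{ass} holds with $k>-2$, and set $r:=\frac{1-k}{2}$. For some $C\geq0$, we have
\[
\lim_{t\to+\infty}\;\inf_{|h|\leq C}\;\big\Vert u(t,\cdot)-U(\cdot-2t+r\ln t+h)\big\Vert_{L^\infty(0,+\infty)}=0.
\]
\end{theorem}

\begin{theorem}[Critical tail, $k=-2$]\label{th:critical}
Suppose that Assumption~\ref{ass} holds with $k=-2$. For some $C\geq0$, we have
\[
\lim_{t\to+\infty}\;\inf_{|h|\leq C}\;\Big\Vert u(t,\cdot)-U\Big(\cdot-2t+\frac32\ln t-\ln\ln t+h\Big)\Big\Vert_{L^\infty(0,+\infty)}=0.
\]
\end{theorem}

It turns out to be easier to prove a sharper statement, in which the shift is given. Define
\begin{equation}\label{def:lambda}
N(t):=\int_0^{+\infty}ye^{y}u_0(y)\,e^{-\frac{y^2}{4t}}\,dy,\qquad \lambda(t):=\frac{N(t)}{\sqrt{4\pi}\,t^{3/2}}.
\end{equation}

\begin{theorem}[Explicit shift]\label{th:shift}
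Under Assumption~\ref{ass},
\[
\lim_{t\to+\infty}\big\Vert u(t,\cdot)-U(\cdot-2t-\ln\lambda(t))\big\Vert_{L^\infty(\R)}=0.
\]
\end{theorem}

The description of the front position by an integral of this form is due to Bramson~\cite{Bra83}, and our contribution is the proof. Let us say what it borrows and where it saves work.
\begin{itemize}
\item The approximation by a Dirichlet heat equation comes from~\cite{HNRR}. From~\cite{NRR} we take the idea of placing one Dirichlet condition, or {\it wall}, on each side of the front, and that of comparing with two nearby shifts of the wave by means of a cosine barrier. Straight barriers depending on the final time are also a familiar tool for branching Brownian motion, see e.g.~\cite{Rob}.
\item Here we fix a final time $T$ and, in the frame of speed $2$, we freeze the walls, the matching point and the shift of the wave. The logarithmic drift, which causes most of the work in \cite{HNRR}, \cite{NRR}, \cite{AGX}, then never appears. The comparison functions near and ahead of the front are exact solutions of the heat equation or exact waves, so no corrector, spectral estimate or Liouville-type theorem is needed.
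\item Such crude walls suffice because $N(T)\to+\infty$ when $k\geq-2$: the part of $u_0$ within a power of $\ln T$ from the origin contributes a vanishing fraction of $N(T)$. This fails for $k<-2$, a case that we do not consider.
\end{itemize}

\paragraph{Outline of the paper.} Section~\ref{s:prelim} sets the notation and contains the main computation, which concerns the heat equation. The solution is estimated at one point ahead of the front, from above in Section~\ref{s:upper} and from below in Section~\ref{s:lower}. When $k=-2$, the upper estimate needs one more argument, given in Section~\ref{s:critical}; this section is not used for Theorem~\ref{th:main}. The three theorems are proved in Section~\ref{s:conv}.

\section{Preliminary computations}\label{s:prelim}

Below, $C$ denotes positive constants that depend only on $u_0$. We write $f\asymp g$ when $f/g$ stays between two such constants.

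\paragraph{Computations in the frame of speed $2$.} The function $v(t,z):=e^zu(t,2t+z)$ satisfies
\begin{equation}\label{eq-v}
\partial_tv-\partial_{zz}v+e^{-z}v^2=0,\qquad 0<v\leq e^z.
\end{equation}
By \eqref{tail}, its initial value $v_0(y):=e^yu_0(y)$ is at most $C(1+|y|)^n$, where $n:=\max(k,0)$. Let $G(t,z):=(4\pi t)^{-1/2}e^{-z^2/(4t)}$. The comparison principle gives $u(t,\cdot)\leq e^tG(t,\cdot)*u_0$. Since $e^{z+t}G(t,z+2t-y)=G(t,z-y)e^y$, this yields
\begin{equation}\label{rough}
v(t,z)\leq\big(G(t,\cdot)*v_0\big)(z)\leq C(1+\sqrt t)^n(1+|z|)^n.
\end{equation}
All the functions compared below thus grow at most polynomially, so that the comparison principle applies on half-lines.

\begin{lemma}\label{lem:N}
For $t\geq2$, we have $N(t)\asymp t^{1+\frac k2}$ if $k>-2$, and $N(t)\asymp\ln t$ if $k=-2$. In particular, $\ln\lambda(t)=\mathcal O(\ln t)$.
\end{lemma}

\begin{proof}
The interval $(0,1)$ contributes at most $e$ to $N(t)$. By \eqref{tail}, the rest is comparable to
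\[
\int_1^{+\infty}y^{k+1}e^{-\frac{y^2}{4t}}\,dy=t^{1+\frac k2}\int_{1/\sqrt t}^{+\infty}s^{k+1}e^{-\frac{s^2}{4}}\,ds.
\]
As $t\to+\infty$, the last integral has a finite positive limit if $k>-2$, and is equivalent to $\frac12\ln t$ if $k=-2$.
\end{proof}

\paragraph{Computations with a fixed wall.} For $b\in\R$, let $H_b$ be the solution of the heat equation on $\{z>b\}$ that starts from $v_0$ and vanishes at $z=b$. By reflection,
\[
H_b(t,z)=\int_b^{+\infty}K_b(t,z,y)\,v_0(y)\,dy,\qquad K_b(t,z,y):=G(t,z-y)\Big(1-e^{-\frac{(z-b)(y-b)}{t}}\Big).
\]
We have $0\leq H_b\leq G*v_0$. Hence the limit values of $H_b$ at the corner $(0,b)$ lie in $[0,v_0(b)]$, which is all that our comparisons require there. We also note that, for $y,z\geq b$,
\begin{equation}\label{K-bound}
K_b(t,z,y)\leq\frac{(z-b)(y-b)}{t^{3/2}}\,e^{-\frac{(z-y)^2}{4t}}.
\end{equation}

The shift in Theorem~\ref{th:shift} can now be guessed. The slope of $H_0(t,\cdot)$ at the origin is $\lambda(t)$, while the steady state $e^zU(z-\sigma)$ of \eqref{eq-v} behaves like $e^\sigma z$ for large $z$. The two match when $\sigma=\ln\lambda(t)$. To prove this guess, we take a large final time $T$ and set
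\[
L:=(\ln T)^2,\qquad R:=(\ln T)^4,\qquad J_T:=[T-2R^3,\,T].
\]
The walls will stand at $z=\pm L$, and the matching will be done at $z=R$ during the time interval $J_T$. Note that $e^{-L}$ is smaller than any power of $T$, while $R$ grows more slowly than any positive power of $T$. From now on, asymptotic relations involving $T$ are understood as $T\to+\infty$, {\it uniformly for $t\in J_T$}.

The next lemma says that, seen from $z=R$, the position of the wall does not matter.

\begin{lemma}\label{lem:wall}
Let $b\in\{-L,0,L\}$ if $k>-2$, and $b\in\{0,L\}$ if $k=-2$. Then
\[
H_b(t,R)\sim R\lambda(T).
\]
\end{lemma}

\begin{proof}
We have to compare the integrals
\[
H_b(t,R)=\int_b^{+\infty}K_b(t,R,y)\,v_0(y)\,dy\quad\text{and}\quad R\lambda(T)=\int_0^{+\infty}\frac{Ry}{T}\,G(T,y)\,v_0(y)\,dy.
\]
On $R\leq y\leq T^{2/3}$, the two kernels are uniformly equivalent. Indeed, $b=o(R)$ and $Ry/T\to0$, so that
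\[
1-e^{-\frac{(R-b)(y-b)}{t}}\sim\frac{Ry}{T},\qquad\text{while}\qquad \Big|\frac{(y-R)^2}{t}-\frac{y^2}{T}\Big|\leq\frac{2Ry}{t}+\frac{2R^3y^2}{tT}\to0.
\]
It remains to check that, in both integrals, the other values of $y$ contribute $o(R\lambda(T))$, that is, $o(RT^{-3/2}N(T))$.

On $y\geq T^{2/3}$, both kernels are at most $e^{-y^2/(8T)}$ for large $T$. The contributions are therefore at most $e^{-T^{1/3}/16}N(4T)$, which is negligible by Lemma~\ref{lem:N}.

On $y\leq R$, by \eqref{K-bound}, the contribution to the first integral is at most
\[
CRT^{-3/2}I_b,\qquad\text{where } I_b:=\int_b^R(y-b)\,v_0(y)\,dy,
\]
and the contribution to the second is at most $CRT^{-3/2}I_0$. If $k>-2$, then $I_b\leq CR^{n+2}$, whereas $N(T)\asymp T^{1+k/2}$. If $k=-2$ and $b\geq0$, then $I_b\leq I_0\leq C\ln R$, whereas $N(T)\asymp\ln T$. In both cases, $I_b$ and $I_0$ are $o(N(T))$.
\end{proof}

\section{The upper estimate}\label{s:upper}

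Behind the front $v$ is exponentially small, so a wall can be placed there at almost no cost.

\begin{proposition}[Upper estimate]\label{prop:upper}
For any $k\geq-2$ and $b\in\R$,
\begin{equation}\label{upper-wall}
v(t,z)\leq H_b(t,z)+e^b,\quad\forall t>0,\;\forall z\geq b.
\end{equation}
If $k>-2$, then $v(t,R)\leq(1+o(1))R\lambda(T)$ for $t\in J_T$.
\end{proposition}

\begin{proof}
By \eqref{eq-v}, $v$ is a sub-solution of the heat equation and $v(t,b)\leq e^b$. The comparison principle gives \eqref{upper-wall}. When $k>-2$, we take $b=-L$ and $z=R$, and conclude from Lemma~\ref{lem:wall} and $e^{-L}=o(\lambda(T))$.
\end{proof}

\section{The lower estimate}\label{s:lower}

Beyond $z=L$, the nonlinear term is too small to be felt before time $T$.

\begin{proposition}[Lower estimate]\label{prop:lower}
Let $k\geq-2$. For $T$ large enough,
\begin{equation}\label{small}
u(t,2t+z)\leq T^{-2},\quad\forall t\in[0,T],\;\forall z\geq L.
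\end{equation}
Moreover, $v(t,R)\geq(1-o(1))R\lambda(T)$ for $t\in J_T$.
\end{proposition}

\begin{proof}
On $[0,T]\times[L,+\infty)$, the bound \eqref{rough} gives $e^{-z}v\leq CT^{n/2}e^{-L/2}$, and \eqref{small} follows. By \eqref{eq-v} and \eqref{small}, $e^{t/T^2}v$ is a positive super-solution of the heat equation in this domain, with initial value $v_0$. It therefore lies above $H_L$. In particular $v(t,R)\geq e^{-1/T}H_L(t,R)$ for $t\in J_T$, and we conclude from Lemma~\ref{lem:wall}.
\end{proof}

\section{The critical case $k=-2$}\label{s:critical}

When $k=-2$, the wall at $-L$ is too far back to give a sharp upper estimate. However, \eqref{upper-wall} shows that $v$ is small enough at $z=0$ for the wall to be moved there.

\begin{proposition}[Upper estimate in the critical case]\label{prop:critical}
If $k=-2$, then $v(t,R)\leq(1+o(1))R\lambda(T)$ for $t\in J_T$.
\end{proposition}

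\paragraph{Step 1: decay at the origin.} Here $v_0\in L^1(\R)$. For $s\geq2$, we use \eqref{upper-wall} and \eqref{K-bound} with $b=-2\ln s$ and $z=0$, and then Lemma~\ref{lem:N}, to get
\begin{equation}\label{origin}
v(s,0)\leq\frac{2\ln s}{s^{3/2}}\Big(N(s)+2\Vert v_0\Vert_{L^1}\ln s\Big)+\frac1{s^2}\leq C\,\frac{(\ln s)^2}{s^{3/2}}.
\end{equation}
Since also $v(s,0)\leq1$, the function $v(\cdot,0)$ is integrable on $(0,+\infty)$.

\paragraph{Step 2: a wall at the origin.} On $\{z>0\}$, $v$ lies below the solution of the heat equation with the same initial and boundary values. By the classical formula for that solution,
\[
v(t,R)\leq H_0(t,R)+\int_0^tp(t-s)\,v(s,0)\,ds,\qquad p(s):=\frac Rs\,G(s,R).
\]
We have $p(s)\leq Rs^{-3/2}$ and $\int_0^{+\infty}p=1$. We split the integral at $s=t/2$ and use Step~1. For $t\in J_T$, the integral is at most
\[
R\Big(\frac t2\Big)^{-3/2}\int_0^{+\infty}v(s,0)\,ds+\sup_{t/2\leq s\leq t}v(s,0)\leq C(R+L)T^{-3/2}.
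\]
This is $o(R\lambda(T))$ because $N(T)\to+\infty$. Lemma~\ref{lem:wall} with $b=0$ ends the proof. \qed

\section{Convergence to the wave}\label{s:conv}

By Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:critical}, for every $k\geq-2$,
\begin{equation}\label{match}
v(t,R)\sim R\lambda(T),\quad\text{uniformly for }t\in J_T.
\end{equation}
The interval $J_T$ is long enough for this boundary value to determine $v(T,\cdot)$ around the front.

\paragraph{Proof of Theorem~\ref{th:shift}.} Set $\sigma:=\ln\lambda(T)$. By Lemma~\ref{lem:N}, $\sigma=o(L)$. We show that $u(T,2T+z)-U(z-\sigma)\to0$ uniformly in each of the zones $|z|\leq L$, $z\geq L$ and $z\leq-L$.

\paragraph{Step 1: around the front.} Fix $\ep>0$. The functions
\[
V_\pm(z):=e^zU(z-\sigma\mp\ep)
\]
are steady states of \eqref{eq-v}, with $0<V_\pm\leq e^z$. By \eqref{U-tail} and $\sigma=o(R)$, we have $V_\pm(R)\sim e^{\pm\ep}R\lambda(T)$. Hence, for $T$ large, \eqref{match} gives
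\[
V_-(R)\leq v(t,R)\leq V_+(R),\quad\forall t\in J_T.
\]
Let $w$ be either $v-V_+$ or $V_--v$. On the rectangle $J_T\times[-R,R]$, it satisfies
\[
\partial_tw-\partial_{zz}w+cw=0,\qquad w(t,z)\leq e^z,\qquad w(t,R)\leq0,
\]
where $c:=e^{-z}(v+V_\pm)\geq0$. The function
\[
\overline w(t,z):=e^{-R}+2e^{-R+\frac{T-t}{R^2}}\cos\frac zR
\]
is a positive solution of the heat equation on the rectangle, hence a super-solution of the equation for $w$. On the sides $z=\pm R$, we have $\overline w\geq e^{-R}\geq w$. At time $T-2R^3$, we have $\overline w\geq2e^R\cos1\geq e^R\geq w$. By comparison,
\[
w(T,z)\leq\overline w(T,z)\leq3e^{-R},\quad\forall |z|\leq R.
\]
Multiplying by $e^{-z}$, we obtain, for $|z|\leq L$,
\[
U(z-\sigma+\ep)-3e^{L-R}\leq u(T,2T+z)\leq U(z-\sigma-\ep)+3e^{L-R}.
\]
Since $U$ is uniformly continuous and $\ep$ is arbitrary,
\begin{equation}\label{front}
\sup_{|z|\leq L}\big|u(T,2T+z)-U(z-\sigma)\big|\to0.
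\end{equation}

\paragraph{Step 2: ahead of the front.} For $z\geq L$, we have $0<u(T,2T+z)\leq T^{-2}$ by \eqref{small}, and $0<U(z-\sigma)\leq U(L-\sigma)\to0$.

\paragraph{Step 3: behind the front.} For $z\leq-L$, we have $1>U(z-\sigma)\geq U(-L-\sigma)\to1$. It thus remains to prove that $u(t,x)\to1$ as $t\to+\infty$, uniformly for $x\leq X(t):=2t-(\ln t)^2$.

Let $0<m<1$. By \eqref{front} at $z=-L$, there is $t_0>1$ such that $u(t,X(t))\geq m$ for all $t\geq t_0$. Since $u(t_0,\cdot)\geq G(t_0,\cdot)*u_0$ and $\inf_{x\leq0}u_0>0$, there is $\delta\in(0,m)$ such that $u(t_0,x)\geq\delta$ for all $x\leq X(t_0)$. The solution $\theta=\theta(t)$ of
\[
\theta'=\theta(m-\theta),\qquad\theta(t_0)=\delta,
\]
increases to $m$ and is a sub-solution of \eqref{eq}. By comparison, $u(t,x)\geq\theta(t)$ for $t\geq t_0$ and $x\leq X(t)$. As $m<1$ is arbitrary and $u\leq1$, Theorem~\ref{th:shift} is proved. \qed

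\paragraph{Proof of Theorems~\ref{th:main} and~\ref{th:critical}.} By \eqref{def:lambda} and Lemma~\ref{lem:N}, the function
\[
h(t):=\begin{cases}-\ln\lambda(t)-r\ln t&\text{if }k>-2,\\[3pt] -\ln\lambda(t)-\frac32\ln t+\ln\ln t&\text{if }k=-2,\end{cases}
\]
is bounded on $[2,+\infty)$. Take $C:=\sup_{t\geq2}|h(t)|$. With the choice $h=h(t)$, the wave appearing in either theorem is $U(\cdot-2t-\ln\lambda(t))$, and Theorem~\ref{th:shift} gives the result. \qed

\end{document}
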